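\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defin}{Definition}[section]

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\MS}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\U}{\mathcal U}
\newcommand{\PP}{\mathcal P}
\newcommand{\ttt}{\mathfrak t}
\newcommand{\uu}{\mathfrak u}
\newcommand{\ff}{\mathfrak f}
\newcommand{\ii}{\mathrm i}
\newcommand{\Mon}{\mathsf M}
\newcommand{\KZ}{\mathrm{KZ}}

\title{Associators on permutonestohedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The vertices of the minimal permutonestohedron of a root system are the asymptotic zones of the De Concini--Procesi holonomy equation, and its edges carry the associators of this equation. Outside type $A$ these involve multiple polylogarithms at rational points. We prove that they can be twisted into series of multiple zeta values if and only if the root system is simply laced, and that alternating multiple zeta values suffice in types $B$, $C$, $F_4$. We then classify the universal formal solutions of the coherence equations. Up to twist they correspond bijectively to Drinfeld associators in types $A$, $D$, $E$, and to cyclotomic associators of level two in types $B$, $C$, $F_4$. As a consequence the prounipotent Grothendieck--Teichm\"uller group has a canonical faithful outer action on the completed Artin group of every simply laced root system of rank at least two, and the Galois action factors through it.
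\end{abstract}

\section{Introduction}

Let $\Phi$ be an irreducible crystallographic root system in a euclidean space $V$ of dimension $n$, with Weyl group $W$, and let $P(\Phi)$ be the permutonestohedron that Gaiffi associates in \cite{G} with the minimal building set of $\Phi$ (its vertices and edges are recalled in Section \ref{sec:recall}).

Our aim is to determine the \emph{associators} that live on $P(\Phi)$: which numbers are needed to write them, and how many of them there are. For $D_n$, $E_6$, $E_7$ and $E_8$ both answers turn out to be the same as in type $A$.

The question comes from the original purpose of these polytopes. Kapranov \cite{K} introduced the permutoassociahedron $P(A_n)$ to organize the asymptotic zones of the Knizhnik--Zamolodchikov equation. Every vertex singles out a solution, every edge carries a transition constant, and the two-dimensional faces give relations among these constants. All the constants are expressed through one series, whose coefficients are multiple zeta values. The formal solutions of the same relations are the Drinfeld associators, and the Grothendieck--Teichm\"uller group $GT$ permutes them simply transitively \cite{Dr}.

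De Concini and Procesi \cite{DCP} extended the analytic part of this picture to every root system. Their constants are the basis of Toledano Laredo's quasi-Coxeter algebras and of his study of the Casimir connection \cite{TL}. The arithmetic part has a counterpart in type $B$, due to Enriquez \cite{E}. The problem of building a Grothendieck--Teichm\"uller theory for the other braid groups is raised by Callegaro, Gaiffi and Lochak in \cite{CGL}.

One could expect such a theory to grow with the root system. An edge of $P(\Phi)$ corresponds to a projective line which may have many punctures, and its constant involves $\mathrm{Li}_d(1/2)$ already for $D_4$, and $\log(5/6)$ for $E_8$. We show that this growth is removed by a \emph{twist}, that is, by a change in the normalization of the solutions which respects all the parabolic subsystems. More precisely:
\begin{itemize}
\item the De Concini--Procesi constants can be twisted into series of multiple zeta values exactly when $\Phi$ is simply laced, and alternating sums suffice for $B_n$, $C_n$, $F_4$ (Theorem \ref{teo:mzv});
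\item their formal analogues, which we call Coxeter associators, are classified up to twist by Drinfeld associators if $\Phi$ is simply laced, and by associators of level two for $B_n$, $C_n$, $F_4$ (Theorem \ref{teo:class});
\item in the simply laced case $GT$ acts faithfully by outer automorphisms on the unipotent completion of the pure Artin group, and the kernel of the $\ell$-adic outer Galois action does not depend on $\Phi$ (Theorem \ref{teo:gt}).
\end{itemize}
In the last two statements the rank is at least two.

The proof attaches mixed Tate motives to the edge paths of $P(\Phi)$. By a criterion of Deligne and Goncharov \cite{DG}, also used for Euler sums by Glanois \cite{Gl}, the ramification of such a motive at a prime is measured by one operator of degree one. Our motives are ramified. The main point is that the operator is nevertheless an infinitesimal twist, and this follows from an elementary property of nested sets (Lemma \ref{lem:key}).

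We rely on several deep results about the projective line. Theorem \ref{teo:mzv} uses the theorems of Brown \cite{B} and Deligne \cite{De2}. The classification also uses the results of Hirose and Sato \cite{HS,H1} in level two. The recently proved Deligne--Drinfeld conjecture \cite{O,Wi,H2} is needed only to know that every Drinfeld associator occurs, and to identify the motivic Galois group of $\Z$ with $GT$.

The closest earlier work is profinite. Matsumoto \cite{Mat} described the Galois action on profinite Artin groups of Dynkin type through the profinite Grothendieck--Teichm\"uller parameters; see also Marin \cite{Mar}. Our use of special edges in Section \ref{sec:class} is in the spirit of his computation, and for $D_n$ and $E_6$ it shows directly that the monodromy of the Artin group can be written with Drinfeld's series. For $E_7$ and $E_8$ no choice of edges does this (Section \ref{sec:examples}). Moreover the profinite parameters see all the finite covers of $\mathbb P^1-\{0,1,\infty\}$, so formulas in them do not by themselves bound the periods or the ramification.

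Our classification concerns solutions given by universal series, as Drinfeld's are; we do not claim that every coherent labelling of a single polytope is of this kind. We do not classify the associators of $G_2$, and we do not treat noncrystallographic groups.

The paper is organized as follows. Section \ref{sec:recall} recalls the polytopes and the holonomy equation. Section \ref{sec:def} defines Coxeter associators and states Theorems \ref{teo:mzv} and \ref{teo:class}, which are proved in Sections \ref{sec:motive} and \ref{sec:class}. Section \ref{sec:gt} deals with the action of $GT$, and Section \ref{sec:red} gives a geometric reason for the absence of ramification. Section \ref{sec:examples} contains examples and explicit formulas.

\section{Nested sets, edges and the holonomy equation}
\label{sec:recall}

\subsection{Vertices and edges}

Root systems are reduced, and roots are regarded as linear forms on $V$. We denote by $D$ the Dynkin diagram, by $\alpha_i$ and $s_i$ ($i\in D$) the simple roots and reflections, and by $a_i(\alpha)$ the coefficient of $\alpha_i$ in a root $\alpha$. A subset $B\subset D$ determines a subsystem $\Phi_B$ and a subgroup $W_B$.

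A \emph{nested set} is a family of connected subdiagrams, containing $D$, in which any two members are either comparable or disjoint and not adjacent. Let $\MS$ be a maximal nested set. Every $B\in\MS$ has exactly one node $i_\MS(B)$ which lies in no smaller member, and the components of $B-\{i_\MS(B)\}$ belong to $\MS$. If $\alpha$ is a positive root and $B$ is the smallest member of $\MS$ containing its support, we put
\[
c_\MS(\pm\alpha)=a_{i_\MS(B)}(\alpha).
\]
This is a positive integer, since the support of a root is connected.

By \cite{G}, the vertices of $P(\Phi)$ are points of the open chambers, indexed by the pairs $x=(w,\MS)$ with $w\in W$ and $\MS$ maximal. We put $c_x(\alpha)=c_\MS(w^{-1}\alpha)$. There are two kinds of edges.
\begin{itemize}
\item A \emph{crossing edge} joins $(w,\MS)$ to $(ws_i,\MS)$ when $\{i\}\in\MS$. It crosses the wall of $w\alpha_i$.
\item An \emph{inner edge} joins $(w,\MS)$ to $(w,\T)$ when $|\MS\cap\T|=n-1$. There is then a unique $B\in\MS\cap\T$ such that $i=i_\MS(B)$ and $j=i_\T(B)$ are different, and we call $(B;i,j)$ the \emph{type} of the oriented edge. The set $\T$ is obtained from $\MS$ by replacing the component $K_j$ of $B-\{i\}$ which contains $j$ with the component $K_i$ of $B-\{j\}$ which contains $i$. We have $i_\MS(K_j)=j$ and $i_\T(K_i)=i$.
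\end{itemize}
The set of \emph{slopes} of a type is
\[
\Sigma(B;i,j)=\{a_i(\alpha)/a_j(\alpha)\ :\ \alpha\in\Phi_B^+,\ a_i(\alpha)>0,\ a_j(\alpha)>0\}.
\]
It contains $1$. Since the coefficients of roots are at most $6$, the sets of slopes of all root systems form a finite family $\mathfrak S$.

Let $\Pi$ be the fundamental groupoid of the complement of the root hyperplanes in $V\otimes\C$, based at the vertices of $P(\Phi)$. Paths are composed from right to left. We regard an oriented crossing edge as the path which avoids the wall by a positive half turn. Then the edges generate $\Pi$ \cite{De1}.

\subsection{The holonomy equation}

The \emph{holonomy Lie algebra} $\ttt$ is the graded Lie algebra over $\Q$ with generators $t_\alpha=t_{-\alpha}$ of degree one and relations
\begin{equation}\label{eq:hol}
\Big[t_\alpha,\sum_{\beta\in\Phi^+\cap E}t_\beta\Big]=0
\end{equation}
for every plane $E$ spanned by roots and every root $\alpha\in E$. The group $W$ permutes the generators. For $B\subset D$ let $\ttt_B$ be the subalgebra generated by the $t_\alpha$ with $\alpha\in\Phi_B$. Killing the other generators defines a $W_B$-equivariant retraction $r_B:\ttt\to\ttt_B$, and $\ttt_B$ is the holonomy Lie algebra of $\Phi_B$. The element $t_B=\sum_{\alpha\in\Phi_B^+}t_\alpha$ is central in $\ttt_B$. We write $t_i$ for $t_{\alpha_i}$.

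Throughout, $k$ is a field of characteristic zero. We denote by $\A_k$ the degree completion of $U(\ttt)\otimes k$, by $G(k)$ its group of group-like elements, and by $G_B(k)$ the subgroup corresponding to $\ttt_B$.

For $\Sigma\in\mathfrak S$ let $\ff_\Sigma$ be the free Lie algebra on symbols $e_r$, $r\in\Sigma\cup\{0\}$. A type $(B;i,j)$ with slopes $\Sigma$ defines a homomorphism
\[
\kappa=\kappa_{B;i,j}:\ff_\Sigma\to\ttt_B,\qquad
\kappa(e_r)=\sum_{\alpha\in\Phi_B^+,\ a_j(\alpha)>0,\ a_i(\alpha)=r\,a_j(\alpha)}t_\alpha .
\]
Its image is fixed by $W_{B-\{i,j\}}$, and by \eqref{eq:hol} it commutes with $\ttt_{B-\{i,j\}}$.

The \emph{holonomy equation} is $dF=\Omega F$, where $\Omega=\sum_{\alpha>0}t_\alpha\,d\log\alpha$. A maximal nested set gives coordinates $u_B$ ($B\in\MS$), defined by $\alpha_{i_\MS(B)}=\prod_{B\subset C\in\MS}u_C$. In these coordinates a positive root $\alpha$ is a monomial times a polynomial with constant term $c_\MS(\alpha)$. By \cite{DCP} there is a unique solution on the fundamental chamber of the form
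\[
F_\MS=H_\MS(u)\prod_{B\in\MS}u_B^{t_B},
\]
with $H_\MS$ holomorphic at $0$ and $H_\MS(0)=1$. Transporting it by $W$ we get a solution $F_x$ for every vertex $x$. The continuation of $F_x$ along a path $\gamma$ from $x$ to $y$ is $F_y\Mon(\gamma)$, and this defines a $W$-equivariant functor $\Mon:\Pi\to G(\C)$.

Similarly, on $C_\Sigma=\mathbb P^1-(\{0,\infty\}\cup-\Sigma)$ the equation $df=\sum_re_r\frac{dz}{z+r}f$ has solutions $f_0\sim z^{e_0}$ at $0$ and $f_\infty\sim z^{\sum e_r}$ at $\infty$. They define $\Mon(\gamma)$ for the paths $\gamma$ which leave $0$ and reach $\infty$ along the positive real axis. For the axis itself we write $\varphi^{\KZ}_\Sigma=f_\infty^{-1}f_0$.

The following facts come from \cite{DCP}; see also \cite[Section 1]{TL}. We recall the argument in order to fix the normalizations.

\begin{prop}\label{prop:dcp}
\begin{itemize}
\item[a)] An edge which crosses the wall of $\alpha$ has monodromy $\exp(\pi\ii t_\alpha)$.
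\item[b)] An inner edge from $x=(1,\MS)$ to $y=(1,\T)$, with slopes $\Sigma$, has monodromy $\kappa(\varphi^{\KZ}_\Sigma)$. For every path $\gamma$ from $0$ to $\infty$ in $C_\Sigma$, the element $\kappa(\Mon(\gamma))$ is the monodromy of a path from $x$ to $y$.
\item[c)] For any path from a vertex $x$ to a vertex $y$, the coefficient of $t_\alpha$ in the monodromy is $\log(c_y(\alpha)/c_x(\alpha))$ modulo $\pi\ii\Z$.
\end{itemize}
\end{prop}

\begin{proof}
If $\{i\}\in\MS$, the reflection $s_i$ fixes every $t_B$ with $B\in\MS$. Up to holomorphic factors with value $1$ at the origin, it changes the sign of $u_{\{i\}}$ and fixes the other $u_B$. This gives a). The term of degree one of $F_x$ is $\sum t_\alpha\log(|\alpha|/c_x(\alpha))$, which gives c).

For b), let $(B;i,j)$ be the type. Use the coordinates $z=\alpha_j/\alpha_i$ and $v_C$, $C\in\MS\cap\T$, where $\alpha_{i_\MS(C)}=\prod_{C\subset C'\in\MS\cap\T}v_{C'}$. A positive root $\alpha$ is a monomial in $v$ times a polynomial. At $v=0$ this polynomial equals $a_i(\alpha)+a_j(\alpha)z$ if $B$ is the smallest member of $\MS\cap\T$ containing the support of $\alpha$, and otherwise it equals a positive constant. Hence $\Omega-\sum t_C\,d\log v_C$ is regular along $\{v=0\}\cong C_\Sigma$, where it restricts to $\sum\kappa(e_r)dz/(z+r)$. A local solution $f$ on $C_\Sigma$ therefore determines a unique solution $H(z,v)\kappa(f(z))\prod v_C^{t_C}$ with $H$ holomorphic and $H(z,0)=1$. Rewriting $F_\MS$ and $F_\T$ in these coordinates shows that they correspond to $f_0$ and $f_\infty$. It remains to continue along $\gamma$, keeping the $v_C$ small and positive.
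\end{proof}

\subsection{Associators of level one and two}

Let $\psi^{\KZ}(X,Y,Y')$ be the regularized holonomy, from $0$ to $1$, of
\[
X\frac{d\zeta}{\zeta}+Y\frac{d\zeta}{\zeta-1}+Y'\frac{d\zeta}{\zeta+1},
\]
and put $\varphi^{\KZ}(X,Y)=\psi^{\KZ}(X,Y,0)$. The coefficients of degree $d$ of $\varphi^{\KZ}$ span the $\Q$-vector space $\mathcal Z_d$ of multiple zeta values of weight $d$; in particular $\mathcal Z_1=0$. Those of $\psi^{\KZ}$ span the space $\mathcal Z_d^{\pm}$ of alternating multiple zeta values.

A \emph{Drinfeld associator} over $k$ is a pair $(\mu,\varphi)$, with $\mu\in k^*$ and $\varphi(X,Y)$ group-like, which satisfies the equations of \cite{Dr}. The basic example is $(2\pi\ii,\varphi^{\KZ})$.

In the holonomy Lie algebra of $B_3$, denote by $b_i,p_{ij},m_{ij}$ the generators of the roots $x_i$, $x_j-x_i$, $x_i+x_j$. An \emph{associator of level two} is a pair $(\mu,\psi)$, with $\mu\in k^*$ and $\psi(X,Y,Y')$ group-like, subject to two conditions. The coefficient of $XY$ in $\varphi=\psi(X,Y,0)$ is $\mu^2/24$, and Enriquez's mixed pentagon equation holds:
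\begin{multline}\label{eq:pent}
\psi(b_1,p_{12}+p_{13},m_{12}+m_{13})\,\psi(b_2+p_{12}+m_{12},p_{23},m_{23})\\
=\varphi(p_{12},p_{23})\,\psi(b_1+b_2+p_{12}+m_{12},p_{13}+p_{23},m_{13}+m_{23})\,\psi(b_1,p_{12},m_{12}).
\end{multline}
By \cite{H1} these are the normalized cyclotomic associators of level two of \cite{E}.

\section{Coxeter associators}
\label{sec:def}

\subsection{Coherent labellings and twists}

The next two definitions adapt Toledano Laredo's quasi-Coxeter structures and their twists \cite{TL} to the group $G(k)$.

\begin{defin}
A \emph{labelling} of $P(\Phi)$ consists of a scalar $\mu\in k^*$ and, for every type, an element $\Upsilon_{B;i,j}\in G_B(k)$ which commutes with $\ttt_{B-\{i,j\}}$ and is fixed by $W_{B-\{i,j\}}$. An inner edge of that type in the chamber of $w$ receives the label $w(\Upsilon_{B;i,j})$, and an edge which crosses the wall of $\alpha$ receives $\exp(\mu t_\alpha/2)$. The labelling is \emph{coherent} if it extends to a functor $\Pi\to G(k)$.
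\end{defin}

The monodromy $\Mon$ gives a coherent labelling with $\mu=2\pi\ii$, the \emph{De Concini--Procesi labelling}. For any coherent labelling, let $\Upsilon_{\T\MS}$ be the product of the labels along a path of inner edges from $(1,\MS)$ to $(1,\T)$. Let $Br(W)$ be the Artin group, with generators $\sigma_l$. Equivariance gives homomorphisms
\begin{equation}\label{eq:rho}
\rho_\MS:Br(W)\to G(k)\rtimes W,\qquad
\rho_\MS(\sigma_l)=\Upsilon_{\T\MS}^{-1}\,e^{\mu t_l/2}s_l\,\Upsilon_{\T\MS}\quad\text{for any }\T\ni\{l\},
\end{equation}
and $\rho_\T=\Upsilon_{\T\MS}\rho_\MS\Upsilon_{\T\MS}^{-1}$ for all $\MS,\T$. Concretely, coherence says that $\Upsilon_{\T\MS}$ does not depend on the path and that the elements \eqref{eq:rho} satisfy the braid relations.

\begin{defin}
A \emph{twist} is a family $h_{B,i}\in G_B(k)$, for $B$ connected and $i\in B$, such that $h_{B,i}$ commutes with $\ttt_{B-\{i\}}$ and is fixed by $W_{B-\{i\}}$. It leaves $\mu$ unchanged and replaces $\Upsilon_{\T\MS}$ by $h_\T\Upsilon_{\T\MS}h_\MS^{-1}$, where $h_\MS=\prod_{B\in\MS}h_{B,i_\MS(B)}$.
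\end{defin}

The factors of $h_\MS$ commute, and the new label of type $(B;i,j)$ is
\begin{equation}\label{eq:twist}
h_{B,j}\,h_{K_i,i}\,\Upsilon_{B;i,j}\,h_{K_j,j}^{-1}\,h_{B,i}^{-1}.
\end{equation}
If $\{l\}\in\MS$, then $h_\MS$ commutes with $t_l$ and $s_l$. So a twist preserves coherence and conjugates $\rho_\MS$ by $h_\MS$. The converse also holds.

\begin{lemma}\label{lem:twist}
Two coherent labellings $\Upsilon,\Upsilon'$ are twist equivalent if and only if $\rho_\MS$ and $\rho'_\MS$ are conjugate under $G(k)$ for some $\MS$.
\end{lemma}

\begin{proof}
Suppose they are conjugate. The terms of degree one of the images of $\sigma_l^2$ show that $\mu=\mu'$. We can choose $g_\MS\in G(k)$, for all $\MS$, such that
\begin{equation}\label{eq:g}
\rho'_\MS=g_\MS\rho_\MS g_\MS^{-1},\qquad g_\T=\Upsilon'_{\T\MS}\,g_\MS\,\Upsilon_{\T\MS}^{-1}.
\end{equation}
Assume inductively that the labels of type $(C;i,j)$ agree whenever $|C|<m$. Let $B$ be connected with $|B|=m$. Consider maximal nested sets $\MS\ni B$ whose members not contained in $B$ are fixed. The inner paths between them have labels in $G_B(k)$. Hence the elements $r_B(g_\MS)$ also satisfy \eqref{eq:g}, the first equation being restricted to the $\sigma_l$ with $l\in B$.

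Put $i=i_\MS(B)$ and $J=B-\{i\}$. For $l\in J$ the elements $\rho_\MS(\sigma_l)$ and $\rho'_\MS(\sigma_l)$ are equal by induction, so $r_B(g_\MS)$ commutes with them. For every $\alpha\in\Phi_J$ the group they generate contains an element $\exp(\mu t_\alpha+\text{higher terms})$ of $G_J(k)$. The logarithms of these elements topologically generate the completion of $\ttt_J\otimes k$. Thus $r_B(g_\MS)$ commutes with $\ttt_J$, and then also with $W_J$. By the second equation in \eqref{eq:g} it depends only on $B$ and $i$; call it $h_{B,i}$.

We now twist $\Upsilon$ by these elements, for all $B$ of cardinality $m$, taking $h_{C,i}=1$ for the other $C$. By \eqref{eq:twist} and \eqref{eq:g}, the labels then agree for $|B|\le m$.
\end{proof}

\subsection{Definition of Coxeter associators and main theorems}

By Proposition \ref{prop:dcp}, the De Concini--Procesi label of an inner edge comes from a series which depends only on the slopes. We take this as the defining property of the formal analogue.

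\begin{defin}
A \emph{Coxeter associator} over $k$ consists of $\mu\in k^*$ and, for every $\Sigma\in\mathfrak S$, a group-like series $\varphi_\Sigma$ in the generators of $\ff_\Sigma$, without linear terms in $e_0$ and $e_1$. We require that, for every $\Phi$, the elements $\Upsilon_{B;i,j}=\kappa_{B;i,j}(\varphi_{\Sigma(B;i,j)})$ form a coherent labelling of $P(\Phi)$.
\end{defin}

To a Coxeter associator we attach two series:
\begin{align*}
\varphi(X,Y)&=\varphi_{\{1\}}&&\text{with } e_0=X,\ e_1=-X-Y,\\
\psi(X,Y,Y')&=\varphi_{\{1/2,1\}}&&\text{with } e_0=X,\ e_{1/2}=Y',\ e_1=-X-Y-Y'.
\end{align*}
For the Coxeter associator $(2\pi\ii,\varphi_\Sigma^{\KZ})$, the substitution $\zeta=z/(1+z)$ shows that these are $\varphi^{\KZ}$ and $\psi^{\KZ}$. In general $\varphi$ and $\psi$ have no linear terms in $X$ and $Y$. So the labels with slopes $\{1\}$ and $\{1/2,1\}$ are, respectively,
\begin{equation}\label{eq:short}
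\varphi(t_{B-\{i\}},t_{B-\{j\}})\qquad\text{and}\qquad\psi(t_{B-\{i\}},t_{B-\{j\}},\kappa(e_{1/2})),
\end{equation}
and they do not change when multiples of $t_B$ or $t_{B-\{i,j\}}$ are added to the first two arguments.

We say that a complex series has \emph{coefficients in $\mathcal Z$} if, in a rational basis, its coefficients of degree $d$ lie in $\mathcal Z_d$ for every $d$. We use the same terminology for $\mathcal Z^\pm$.

\begin{teo}\label{teo:mzv}
The De Concini--Procesi labelling of $P(\Phi)$ is twist equivalent to a labelling whose elements $\Upsilon_{B;i,j}$ have coefficients in $\mathcal Z$ if and only if $\Phi$ is simply laced. There is a single Coxeter associator, with coefficients in $\mathcal Z$ and with $(\mu,\varphi)=(2\pi\ii,\varphi^{\KZ})$, which induces such a labelling for every simply laced $\Phi$.

For $B_n$, $C_n$ and $F_4$ the De Concini--Procesi labelling is twist equivalent to one with coefficients in $\mathcal Z^\pm$.
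\end{teo}

\begin{teo}\label{teo:class}
For every Coxeter associator over $k$, the pair $(\mu,\varphi)$ is a Drinfeld associator and $(\mu,\psi)$ is an associator of level two. Every Drinfeld associator and every associator of level two arises in this way. Moreover, if $\Phi\ne G_2$ has rank at least two, two Coxeter associators induce twist equivalent labellings of $P(\Phi)$ if and only if they have
\begin{itemize}
\item[a)] the same Drinfeld associator, for $\Phi=A_n,D_n,E_6,E_7,E_8$;
\item[b)] the same associator of level two, for $\Phi=B_n,C_n,F_4$.
\end{itemize}
\end{teo}

\subsection{Why the simply laced systems are special}

The difference between the root systems comes from the following lemma. Put $N(\Phi)=1$ if $\Phi$ is simply laced, $N(\Phi)=2$ for $B_n,C_n,F_4$, and $N(G_2)=6$. For a prime $\ell$, with valuation $\mathrm{ord}_\ell$, and a vertex $x$, define
\[
\xi_x=\sum_{\alpha>0}\mathrm{ord}_\ell(c_x(\alpha))\,t_\alpha\in\ttt .
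\]
Clearly $\xi_{wx}=w(\xi_x)$. For $E_8$ and each of $\ell=2,3,5$, some of these elements are nonzero.

\begin{lemma}\label{lem:key}
Suppose that $\ell$ does not divide $N(\Phi)$. If $x$ is an endpoint of an edge which crosses the wall of $\alpha$, then $[\xi_x,t_\alpha]=0$.
\end{lemma}

\begin{proof}
We may assume that $x=(1,\MS)$, $\alpha=\alpha_i$ and $\{i\}\in\MS$. The positive roots other than $\alpha_i$ are partitioned by the planes $E$ through $\alpha_i$. By \eqref{eq:hol} it is enough to show that $\mathrm{ord}_\ell\circ c_\MS$ is constant on each part.

The root $\alpha_i$ is simple in the positive system $\Phi^+\cap E$; let $\beta$ be the other simple root. The roots in our part have the form $a\alpha_i+b\beta$, with $a\ge0$ and $b$ a divisor of $N(\Phi)$. Let $B$ be the smallest member of $\MS$ which contains the support of $\beta$. If $a>0$, the union of this support with $\{i\}$ is connected. Since $B$ and $\{i\}$ both belong to $\MS$, this forces $i\in B$. So $B$ is also the smallest member which contains the support of $a\alpha_i+b\beta$.

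Finally $B\neq\{i\}$ and $\{i\}\in\MS$, so $i_\MS(B)\ne i$. Hence $c_\MS(a\alpha_i+b\beta)=b\,c_\MS(\beta)$, and $\mathrm{ord}_\ell(b)=0$.
\end{proof}

\section{The motive of a permutonestohedron}
\label{sec:motive}

In this section we prove Theorem \ref{teo:mzv}.

\subsection{Mixed Tate motives}

We view a mixed Hodge--Tate structure as a graded $\Q$-vector space $L$, together with a $\Q$-structure $L^{\rm Bet}$ on $L\otimes\C$ which is compatible with the filtration by the $L_{\ge m}\otimes\C$ and induces $(2\pi\ii)^mL_m$ on the quotients. The morphisms are the graded linear maps which preserve $L^{\rm Bet}$. We freely use projective limits of such objects.

Fix a multiple $M$ of $30$ such that, for all $\Sigma\in\mathfrak S$, the nonzero differences of elements of $\Sigma\cup\{0\}$ are units in $\Z[1/M]$. For $N$ dividing $M$, let $MT_N$ be the category of mixed Tate motives over $\Z[1/N]$. Let $\omega$ be its canonical graded fibre functor and $\U_N\rtimes\mathbb G_m$ its Galois group, and write $\tau$ for the inclusion of $\mathbb G_m$. Let $\PP_N$ be the torsor of tensor isomorphisms from the Betti realization to $\omega$. A point $p\in\PP_N(k)$ is given on $\Q(1)$ by a scalar $\mu(p)\in k^*$. The periods define a point $p_0\in\PP_M(\C)$ with $\mu(p_0)=2\pi\ii$.

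We use the following results. The first four are in \cite[Sections 1, 2 and 4]{DG}.
\begin{itemize}
\item[(M1)] The graded Lie algebra $\uu_N$ of $\U_N$ is free. Its part of degree one has a basis $\nu_\ell$, indexed by the primes $\ell\mid N$. On the Kummer motive whose Betti space is spanned by $1+(\log\lambda)t$ and $2\pi\ii t$, we have $\nu_\ell(1)=\mathrm{ord}_\ell(\lambda)t$. The map $\uu_M\to\uu_N$ is onto, and its kernel is the ideal generated by the $\nu_\ell$ with $\ell\nmid N$.
\item[(M2)] The Hodge realization of $MT_N$ is fully faithful, and its image is stable under subquotients.
\item[(M3)] We have $p_0=u_0\,\tau(2\pi\ii)\,p_1$ for some $u_0\in\U_M(\R)$ and $p_1\in\PP_M(\Q)$.
\item[(M4)] Let $\mathcal H_\Sigma$ be the completion of $U(\ff_\Sigma)$, with the Betti space topologically spanned by the monodromies of the paths from $0$ to $\infty$ in $C_\Sigma$. Then $\mathcal H_\Sigma$ comes from $MT_M$. It comes from $MT_1$ if $\Sigma=\{1\}$, and from $MT_2$ if $\Sigma=\{1/2,1\}$.
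\end{itemize}
By freeness $\uu_M\to\uu_N$ has a graded section. In particular $\PP_M(k)\to\PP_N(k)$ is onto. Writing points as $u\tau(\mu)p_1$, we identify $\mathcal O(\PP_N)$ with $\mathcal O(\U_N)[\mu^{\pm1}]$, graded so that $\mu$ has degree one. Let $\varphi_\Sigma^p$ be the image under $p$ of the positive real axis of $C_\Sigma$, and define $\varphi^p$ and $\psi^p$ as in Section \ref{sec:def}. The theorems of Brown \cite{B} and Deligne \cite{De2} state:
\begin{itemize}
\item[(M5)] As functions of $p$, the coefficients of degree $d$ of $\varphi^p$ span the part of degree $d$ of $\mathcal O(\U_1)[\mu^2]$. The same holds for $\psi^p$ and $\mathcal O(\U_2)[\mu^2]$.
\end{itemize}

\subsection{Edge paths and ramification}

For two vertices $x,y$, let $\mathcal H(y,x)$ be $\A_\Q$, with the Betti space topologically spanned by the $\Mon(\gamma)$ for the paths $\gamma$ from $x$ to $y$. By the Chen--Kohno theorem (see \cite[Section 1]{TL}), monodromy identifies the completed complex group algebra of the fundamental group with $\A_\C$. Since a loop around a wall has monodromy $1+2\pi\ii t_\alpha+\cdots$, it follows that $\mathcal H(y,x)$ is a mixed Hodge--Tate structure. The following maps are morphisms:
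\begin{itemize}
\item[(i)] the products $\mathcal H(z,y)\otimes\mathcal H(y,x)\to\mathcal H(z,x)$, the units of the $\mathcal H(x,x)$, the coproducts and counits, and the maps $w:\mathcal H(y,x)\to\mathcal H(wy,wx)$;
\item[(ii)] $\kappa:\mathcal H_\Sigma\to\mathcal H(y,x)$, for an inner edge from $x$ to $y$ in the fundamental chamber;
\item[(iii)] the inclusions of $\Q[[t_\alpha]]=\prod_m\Q(m)$ in $\mathcal H(y,x)$ and in $\mathcal H(x,x)$, for an edge from $x$ to $y$ which crosses the wall of $\alpha$.
\end{itemize}
Indeed, (i) holds because $\Mon$ is an equivariant functor with group-like values, and (ii) is Proposition \ref{prop:dcp} b). For (iii), both the odd and the even powers of $e^{\pi\ii t_\alpha}$ span dense subspaces of $\Q[[2\pi\ii t_\alpha]]$.

\begin{prop}\label{prop:mot}
The objects $\mathcal H(y,x)$ and the morphisms (i)--(iii) come from $MT_M$. For every $p\in\PP_M(k)$, the family $(\mu(p),\varphi^p_\Sigma)$ is a Coxeter associator.
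\end{prop}

\begin{proof}
By (M2), a Hodge--Tate structure comes from $MT_M$ if and only if the kernel $\Gamma$ of the corresponding surjection of Tannaka groups acts trivially on its Betti space. By (M4), (ii), (iii) and equivariance, $\Gamma$ fixes the class of every edge. By (i) it fixes products and inverses of these classes, hence all the paths. This proves the first claim for the objects, and (M2) gives it for the morphisms.

Applying $p$ to the classes of paths we obtain, by (i), an equivariant functor $\Pi\to G(k)$. By (ii) and (iii) its values on the edges are $\kappa(\varphi_\Sigma^p)$ and $\exp(\mu(p)t_\alpha/2)$, so the labelling is coherent.

The linear term of $\varphi_\Sigma^{\KZ}$ is $-\sum_{r>0}(\log r)e_r$. So for $r=0,1$ the quotient $\Q\oplus\Q e_r$ of $\mathcal H_\Sigma$ is split, and the real axis maps into the summand $\Q(0)$. Therefore $\varphi_\Sigma^p$ has no linear terms in $e_0$ and $e_1$.
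\end{proof}

An element $\eta\in\uu_M$ now acts on $\omega(\mathcal H(y,x))=\A_\Q$ by an operator $\eta_{yx}$. By (i), these operators are compatible with $W$, the $\eta_{xx}$ preserve $\ttt$, and
\begin{equation}\label{eq:leibniz}
\eta_{zx}(ba)=\eta_{zy}(b)\,a+b\,\eta_{yx}(a).
\end{equation}

\begin{prop}\label{prop:inner}
Let $\ell$ be a prime which divides $M$ but not $N(\Phi)$, and put $\nu=\nu_\ell$. Then, for all vertices $x,y$,
\[
\nu_{yx}(a)=\xi_y\,a-a\,\xi_x .
\]
\end{prop}

\begin{proof}
By Proposition \ref{prop:dcp} c), the quotient $\Q\oplus\Q t_\alpha$ of $\mathcal H(y,x)$ is the Kummer motive of $c_y(\alpha)/c_x(\alpha)$. As $\nu$ has degree one, (M1) gives $\nu_{yx}(1)=\xi_y-\xi_x$.

Put $\partial_{yx}(a)=\nu_{yx}(a)-\xi_ya+a\xi_x$. These operators satisfy \eqref{eq:leibniz} and kill $1$. Applying \eqref{eq:leibniz} to $1\cdot a$ and to $a\cdot1$, we find $\partial_{xx}=\partial_{yx}=\partial_{yy}$. So they are all equal to a single derivation $\partial$ of $\A_\Q$.

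We may therefore compute $\partial(t_\alpha)$ at any vertex. Choose an endpoint $x$ of an edge which crosses the wall of $\alpha$. By (iii) we have $\nu_{xx}(t_\alpha)=0$, so $\partial(t_\alpha)=-[\xi_x,t_\alpha]$. This vanishes by Lemma \ref{lem:key}, and hence $\partial=0$.
\end{proof}

\begin{prop}\label{prop:descent}
If $p,p'\in\PP_M(k)$ have the same image in $\PP_{N(\Phi)}(k)$, they induce twist equivalent labellings of $P(\Phi)$.
\end{prop}

\begin{proof}
Call a homogeneous $\eta\in\uu_M$ \emph{inner} if there are elements $\eta_x\in\ttt$ of the same degree such that $\eta_{wx}=w(\eta_x)$ and $\eta_{yx}(a)=\eta_ya-a\eta_x$. If $\eta$ is inner and $\theta\in\uu_M$ is homogeneous, \eqref{eq:leibniz} gives
\[
[\theta,\eta]_{yx}(a)=\theta_{yy}(\eta_y)\,a-a\,\theta_{xx}(\eta_x).
\]
So the inner elements span an ideal. By Proposition \ref{prop:inner} and (M1), this ideal contains the kernel of $\uu_M\to\uu_{N(\Phi)}$.

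We have $p'=\exp(\eta)p$, with $\eta$ in the completion over $k$ of this kernel. Thus $\exp(\eta)$ acts by $a\mapsto e^{\eta_y}ae^{-\eta_x}$ for an equivariant family of Lie series $\eta_x$. Taking $x=(1,\MS)$ we get $\rho'_\MS=e^{\eta_x}\rho_\MS e^{-\eta_x}$, and Lemma \ref{lem:twist} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:mzv}]
Let $N$ be $1$ or $2$. Let $\bar u_0$ be the image of $u_0$ in $\U_N(\R)$, choose a graded section $s:\U_N\to\U_M$, and put
\[
p=s(\bar u_0)\,\tau(2\pi\ii)\,p_1 .
\]
The points $p$ and $p_0$ have the same image in $\PP_N(\C)$. So $(\mu(p),\varphi^p)=(2\pi\ii,\varphi^{\KZ})$. By Proposition \ref{prop:descent}, the labelling induced by $p$ is twist equivalent to the De Concini--Procesi labelling whenever $N(\Phi)=N$.

The series $\varphi_\Sigma^{p_1}$ has rational coefficients. It has only terms of even degree, since $\tau(2\pi\ii)\varphi_\Sigma^{p_1}=u_0^{-1}\varphi_\Sigma^{\KZ}$ is real. Therefore a coefficient of degree $d$ of $\varphi^p_\Sigma$ is a sum $\sum_m(2\pi\ii)^{2m}f_m(\bar u_0)$, with $f_m\in\mathcal O(\U_N)$ of degree $d-2m$. By (M5) it belongs to $\mathcal Z_d$ if $N=1$, and to $\mathcal Z^\pm_d$ if $N=2$.

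It remains to exclude coefficients in $\mathcal Z$ when $\Phi$ is not simply laced. Let $B=\{i,j\}$ be a multiple bond, with $\alpha_j$ short. The Lie algebra $\ttt_B$ is the direct sum of $\Q t_B$ and the free Lie algebra on all its generators but one. So the centralizer of $t_i$ in $\ttt_B$ is spanned by $t_i$ and $t_B$, and similarly for $t_j$. By \eqref{eq:twist}, a twist changes the linear term of $\Upsilon_{B;i,j}$ by a combination of $t_i,t_j,t_B$. It therefore preserves the difference between the coefficients of $t_{\alpha_i+2\alpha_j}$ and $t_{\alpha_i+\alpha_j}$. This difference is $\log2$, whereas $\mathcal Z_1=0$.
\end{proof}

\section{From special edges to the classification}
\label{sec:class}

We now prove Theorem \ref{teo:class}. There are two steps: the pair $(\mu,\psi)$ of any Coxeter associator is motivic, and it determines the labelling up to twist. We need two more results from the literature.
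\begin{itemize}
\item[(M6)] The map $p\mapsto(\mu(p),\varphi^p)$ is a bijection from $\PP_1(k)$ to the set of Drinfeld associators over $k$.
\item[(M7)] The map $p\mapsto(\mu(p),\psi^p)$ is a bijection from $\PP_2(k)$ to the set of associators of level two over $k$.
\end{itemize}
Both maps are injective by (M5). Surjectivity in (M6) is the Deligne--Drinfeld conjecture \cite{O,Wi,H2}. For (M7), it is proved in \cite{H1}, using \cite{HS}, that a group-like solution of \eqref{eq:pent} satisfies all the linear relations among the coefficients of $\psi^p$. By (M5) such a solution defines a ring homomorphism $\mathcal O(\U_2)[\mu^2]\to k$. The condition on the coefficient of $XY$ allows us to extend it to $\mathcal O(\PP_2)$, with the given value of $\mu$.

\begin{prop}\label{prop:level2}
For every Coxeter associator, $\varphi(X,Y)=\psi(X,Y,0)$ and $(\mu,\psi)$ is an associator of level two.
\end{prop}

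\begin{proof}
Take $\Phi=B_3$, with $\alpha_1=x_1$, $\alpha_2=x_2-x_1$, $\alpha_3=x_3-x_2$. The nestohedron in the fundamental chamber is a pentagon, and coherence gives
\[
\Upsilon_{D;2,1}\,\Upsilon_{D;3,2}=\Upsilon_{\{2,3\};3,2}\,\Upsilon_{D;3,1}\,\Upsilon_{\{1,2\};2,1}.
\]
The type $(\{2,3\};3,2)$ has slopes $\{1\}$ and the other four have slopes $\{1/2,1\}$. By \eqref{eq:short} this equation is \eqref{eq:pent}. The retraction $r_{\{2,3\}}$ turns it into $\psi(p_{12},p_{23},0)=\varphi(p_{12},p_{23})$. Since $p_{12},p_{23}$ generate a free Lie algebra, the first claim follows.

Now take $\Phi=A_2$ and write $\varphi=1+c[X,Y]+\cdots$. Both reflections change the sign of $\delta=[t_1,t_2]$. For $\MS\ni\{1\}$, modulo terms of degree at least three, we have
\[
\rho_\MS(\sigma_1)=e^{\mu t_1/2}s_1,\qquad \rho_\MS(\sigma_2)=e^{-2c\delta}e^{\mu t_2/2}s_2 .
\]
The braid relation then gives $6c=\mu^2/4$, as required.
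\end{proof}

For the second step we call \emph{special} the following nodes of a connected diagram different from $G_2$:
\begin{itemize}
\item all the nodes in types $A$, $B$, $C$;
\item the three end nodes in type $D_m$, $m\ge4$;
\item the two ends of the longest chain in $E_6$, $E_7$, $E_8$, $F_4$, which are the first and the last node in Bourbaki's numbering.
\end{itemize}

\begin{lemma}\label{lem:special}
Let $i\ne j$ be special nodes of $B$. Then $j$ is special in the component of $B-\{i\}$ which contains it, and $\Sigma(B;i,j)$ is $\{1\}$, $\{1/2,1\}$ or $\{1,2\}$. In types $A$, $D$ and $E_6$ it is $\{1\}$.
\end{lemma}

\begin{proof}
The first claim is immediate from the diagrams. For instance, removing a special node from $E_8$ leaves $E_7$ or $D_7$, and the other special node is special there.

The coefficient of a special node in the highest root is $1$ in types $A,D,E_6$, and it is at most $2$ in all cases. So we only have to check that the slopes $2$ and $1/2$ do not both occur. This is clear when one of the two coefficients is $1$, as happens in $E_7$. In $E_8$ (resp.\ $F_4$), the only positive root with $a_8=2$ (resp.\ $a_1=2$) is the highest root, and it has slope $1$. In $B_m$ the coefficients of a positive root are nondecreasing along its support, in Bourbaki's numbering. The same holds in $C_m$ apart from the last node, whose coefficient is at most $1$.
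\end{proof}

\begin{prop}\label{prop:special}
Let $\Phi\neq G_2$. Two Coxeter associators with the same pair $(\mu,\psi)$ induce twist equivalent labellings of $P(\Phi)$.
\end{prop}

\begin{proof}
Call $\MS$ special if $i_\MS(B)$ is a special node of $B$ for every $B\in\MS$. Call an inner edge special if both its endpoints are. The two labellings agree on the special edges. This follows from Lemma \ref{lem:special} and Proposition \ref{prop:level2}, because an edge with slopes $\{1,2\}$ is the reverse of one with slopes $\{1/2,1\}$.

We claim that any two special nested sets are joined by special edges. If they have the same node $i_\MS(D)$, this follows by induction on the rank, applied to the components of $D-\{i_\MS(D)\}$. Now let $i\ne j$ be special nodes of $D$. By Lemma \ref{lem:special} there is a special $\MS$ with $i_\MS(D)=i$ and $i_\MS(K_j)=j$. An edge of type $(D;i,j)$ starts at $\MS$. Its other endpoint is special, since $i$ is special in $K_i$. This proves the claim.

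Furthermore, every singleton $\{l\}$ belongs to a special nested set. Indeed a connected diagram with more than one node has at least two special nodes, so at each step we can remove one which is different from $l$. Hence, for $\MS$ special, \eqref{eq:rho} can be computed along special edges. The two homomorphisms $\rho_\MS$ are therefore equal, and Lemma \ref{lem:twist} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:class}]
Consider a Coxeter associator. By Proposition \ref{prop:level2} and (M7) there is $p\in\PP_M(k)$ with $(\mu,\psi)=(\mu(p),\psi^p)$. Then $(\mu,\varphi)=(\mu(p),\varphi^p)$ is a Drinfeld associator. Conversely, by (M6) and (M7) every associator of either kind comes from a point of $\PP_M(k)$. By Proposition \ref{prop:mot} it comes from a Coxeter associator.

The condition in b) is sufficient by Proposition \ref{prop:special}. For a), take two Coxeter associators with the same Drinfeld associator, and choose $p,p'$ as above. By Proposition \ref{prop:special}, their labellings are twist equivalent to those induced by $p$ and $p'$. By (M5) these two points have the same image in $\PP_1(k)$. Proposition \ref{prop:descent} now shows that the labellings are twist equivalent.

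For the necessity, suppose that the labellings are twist equivalent, so that $\mu=\mu'$. Choose a subdiagram $B=\{i,j\}$ of type $A_2$ in case a), and of type $B_2$ with $\alpha_j$ short in case b). Then $\Sigma=\Sigma(B;i,j)$ is $\{1\}$, respectively $\{1/2,1\}$, and $\kappa$ induces an isomorphism $\ff_\Sigma\cong\ttt_B/\Q t_B$. Under it $t_j=e_0$ and $t_i=-\sum e_r$. By \eqref{eq:twist} and the description of the centralizers in rank two,
\[
\varphi'_\Sigma=\exp\Big(c\sum_re_r\Big)\,\varphi_\Sigma\,\exp(c'e_0)
\]
for some $c,c'\in k$. The coefficient of $e_1$ gives $c=0$, and then the coefficient of $e_0$ gives $c'=0$.
\end{proof}

\section{The action of the Grothendieck--Teichm\"uller group}
\label{sec:gt}

Let $PBr(W)$ be the pure Artin group and $PBr(W)_k$ the group of $k$-points of its unipotent completion. Let $Br(W)_k$ be the corresponding extension of $W$ by $PBr(W)_k$.

\begin{teo}\label{teo:gt}
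Let $\Phi$ be simply laced, of rank at least two.
\begin{itemize}
\item[a)] There is a canonical injective homomorphism $GT(k)\to\mathrm{Out}(PBr(W)_k)$. This outer action extends to $Br(W)_k$. It permutes simply transitively the $G(k)$-conjugacy classes of the homomorphisms $\rho_\MS$ defined by Coxeter associators.
\item[b)] The outer action of $\mathrm{Gal}(\overline\Q/\Q)$ on $PBr(W)_{\Q_\ell}$ is the composition of this homomorphism with the usual map $\mathrm{Gal}(\overline\Q/\Q)\to GT(\Q_\ell)$. In particular it is unramified outside $\ell$, and its kernel does not depend on $\Phi$.
\end{itemize}
\end{teo}

\begin{proof}
Let $\mathcal G_N$ be the Galois group of $MT_N$ for the Betti realization. It acts simply transitively on $\PP_N$ on the right, and (M6) identifies $\mathcal G_1$ with $GT$.

Fix $x=(1,\MS)$. The group $Br(W)_k$ consists of the pairs $(\gamma,w)$, where $\gamma$ is a group-like element over $k$ of the Betti space of $\mathcal H(x,wx)$. By Proposition \ref{prop:mot}, $\mathcal G_M(k)$ acts on it. A point $p\in\PP_M(k)$ extends $\rho_\MS$ to an isomorphism $\rho^p:Br(W)_k\to G(k)\rtimes W$, and $\rho^{pg}=\rho^p\circ g$. By Theorem \ref{teo:class} and Lemma \ref{lem:twist}, $g$ acts as conjugation by an element of $PBr(W)_k$ exactly when $pg$ and $p$ have the same Drinfeld associator. This means that $g$ has trivial image in $GT(k)$. We thus obtain the outer action of $GT(k)$, and simple transitivity follows from Theorem \ref{teo:class}.

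An automorphism of $Br(W)_k$ which is trivial on $PBr(W)_k$ and on $W$ is given by a cocycle of $W$ with values in the centre of $PBr(W)_k$. This centre is a $k$-vector space, so the cocycle is a coboundary. Hence the outer action is already faithful on $PBr(W)_k$.

For b), note that $\mathcal H(x,x)$ is the Hodge structure of the completed group algebra of the fundamental group at the tangential base point given by the coordinates $u_B$. By (M2), our motive is therefore the one attached to this base point in \cite[Section 4]{DG}. Its $\ell$-adic realization carries the usual Galois action, which is thus given by $\mathrm{Gal}(\overline\Q/\Q)\to\mathcal G_M(\Q_\ell)$. The induced map to $\mathcal G_1(\Q_\ell)$ does not involve $\Phi$, and it is unramified outside $\ell$ by \cite[Proposition 1.7]{DG}.
\end{proof}

\section{A remark on the reduction of the root arrangements}
\label{sec:red}

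The arrangement of $D_4$ has bad reduction at $2$, since four mutually orthogonal roots become dependent modulo $2$. Similarly, the arrangement of $E_8$ has bad reduction at $2$, $3$ and $5$. However, the fundamental group depends only on a generic plane section, and this section does not degenerate. This gives an integral form of the assertion on ramification in Theorem \ref{teo:gt}.

\begin{prop}
Let $\Phi$ be simply laced and let $q$ be any prime. The outer Galois action on the prime-to-$q$ profinite completion of $PBr(W)$ is unramified at $q$.
\end{prop}

\begin{proof}
The cases $A_1$ and $A_2$ are classical, so let $n\ge3$. Three independent roots span a lattice of type $A_1^3$, $A_1\times A_2$ or $A_3$, with determinant $8$, $6$ or $4$. An even positive definite lattice of rank three has determinant at least $4$. So these lattices are primitive in the root lattice. Hence at most three roots are independent modulo $q$ exactly when they are independent over $\Q$.

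Choose a generic projective plane in characteristic $q$ and lift it to the strict henselization of $\Z$ at $q$. The root hyperplanes cut out a line arrangement on it, with the same double and triple points in both fibres. Blowing up the triple points gives a smooth projective surface with a relative normal crossing divisor. By the specialization theorem \cite[XIII]{SGA}, inertia acts by inner automorphisms on the prime-to-$q$ fundamental group of the complement. By the Zariski--Lefschetz theorem this is the group of the projectivized root arrangement. The affine complement is the product of the projective one with $\mathbb G_m$.
\end{proof}

\section{Examples}
\label{sec:examples}

\subsection{The root system $D_4$}

Let $0$ be the central node and $1,2,3$ the end nodes. Put $\beta=\alpha_0+\alpha_1+\alpha_2+\alpha_3$, and let $\theta=\alpha_0+\beta$ be the highest root.

Consider the De Concini--Procesi label of type $(D;0,1)$, and kill the generators outside the plane of $\alpha_0$ and $\beta$. What remains is the holonomy of $t_\beta\frac{dz}{z+1}+t_\theta\frac{dz}{z+2}$ from $0$ to $\infty$. In the coordinate $1/(z+2)$ this is the Knizhnik--Zamolodchikov holonomy from $1/2$ to $0$. So all the numbers $\mathrm{Li}_d(1/2)$ occur in this label, and the twist in Theorem \ref{teo:mzv} cannot be omitted.

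On the other hand, the face of the nested set $\{D,\{0\}\}$ is a hexagon whose edges are all special. Writing $t_{01}$ for $t_{\{0,1\}}$ and so on, Theorem \ref{teo:class} and \eqref{eq:short} show that every Drinfeld associator satisfies the six-term relation
\[
\varphi(t_{02},t_{03})\,\varphi(t_{012},t_{023})\,\varphi(t_{01},t_{02})
=\varphi(t_{013},t_{023})\,\varphi(t_{01},t_{03})\,\varphi(t_{012},t_{013})
\]
in the holonomy algebra of $D_4$.

\subsection{Explicit homomorphisms}

For $D_n$, in Bourbaki's numbering, put $T_l=t_{\{1,\dots,l\}}$ for $l\le n-1$, and $T'=t_{D-\{n-1\}}$. Given a Drinfeld associator $(\mu,\varphi)$, let
\[
g_1=1,\qquad g_l=\varphi(T_{l-1},t_l)\quad(2\le l\le n-1),\qquad g_n=\varphi(T_{n-2},t_n)\,\varphi(T_{n-1},T').
\]
These are the products of the labels along special edge paths which start at the nested set of the initial segments of $D$. Hence
\[
\sigma_l\mapsto g_l^{-1}e^{\mu t_l/2}s_l\,g_l
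\]
defines a homomorphism $Br(W)\to G(k)\rtimes W$. It extends Drinfeld's formula in type $A$. By Lemma \ref{lem:special}, the same procedure gives formulas in $\varphi$ alone for $E_6$.

This is impossible along the edges of $P(E_7)$ and $P(E_8)$. Indeed, the highest root is reached from the sum of the simple roots by adding one simple root at a time. So $\Sigma(D;i,j)=\{1\}$ only if both $\alpha_i$ and $\alpha_j$ have coefficient $1$ in the highest root. There is one such node in $E_7$, and there is none in $E_8$.

In these two types the formulas contain $\psi$. For instance, the special edge of type $(E_8;8,1)$ has label $\psi(t_{E_7},t_{D_7},\sum t_\alpha)$, where the sum runs over the twelve roots with $(a_1,a_8)=(2,1)$. Theorem \ref{teo:class} shows that the conjugacy class of the resulting homomorphism nevertheless depends only on $\mu$ and $\psi(X,Y,0)$.

\begin{thebibliography}{99}
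\bibitem{B} F. Brown, Mixed Tate motives over $\Z$, \emph{Ann. of Math.} 175 (2012).
\bibitem{CGL} F. Callegaro, G. Gaiffi, P. Lochak, Garside elements, inertia and Galois action on braid groups, arXiv:1507.07208.
\bibitem{DCP} C. De Concini, C. Procesi, Hyperplane arrangements and holonomy equations, \emph{Selecta Math.} 1 (1995).
\bibitem{De1} P. Deligne, Les immeubles des groupes de tresses g\'en\'eralis\'es, \emph{Invent. Math.} 17 (1972).
\bibitem{De2} P. Deligne, Le groupe fondamental unipotent motivique de $\mathbb G_m-\mu_N$, pour $N=2,3,4,6$ ou $8$, \emph{Publ. Math. IH\'ES} 112 (2010).
\bibitem{DG} P. Deligne, A. B. Goncharov, Groupes fondamentaux motiviques de Tate mixte, \emph{Ann. Sci. \'Ec. Norm. Sup.} 38 (2005); numbering as in arXiv:math/0302267.
\bibitem{Dr} V. G. Drinfeld, On quasitriangular quasi-Hopf algebras and a group closely connected with $\mathrm{Gal}(\overline\Q/\Q)$, \emph{Leningrad Math. J.} 2 (1991).
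\bibitem{E} B. Enriquez, Quasi-reflection algebras and cyclotomic associators, arXiv:math/0408035.
\bibitem{G} G. Gaiffi, Permutonestohedra, arXiv:1305.6097.
\bibitem{Gl} C. Glanois, Motivic unipotent fundamental groupoid of $\mathbb G_m\setminus\mu_N$ and Galois descents, \emph{J. Number Theory} 160 (2016).
\bibitem{SGA} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math. 224, Springer, 1971.
\bibitem{H1} M. Hirose, The cyclotomic Grothendieck--Teichm\"uller group and the motivic Galois group, arXiv:2301.04064.
\bibitem{H2} M. Hirose, Confluence relations, Hoffman basis over $\Z_{(2)}$, and the Deligne--Drinfeld conjecture, arXiv:2610.23719.
\bibitem{HS} M. Hirose, N. Sato, The motivic Galois group of mixed Tate motives over $\Z[1/2]$ and its action on the fundamental group of $\mathbb P^1\setminus\{0,\pm1,\infty\}$, arXiv:2007.04288.
\bibitem{K} M. Kapranov, The permutoassociahedron, Mac Lane's coherence theorem and asymptotic zones for the KZ equation, \emph{J. Pure Appl. Algebra} 85 (1993).
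\bibitem{Mar} I. Marin, Galois actions on complex braid groups, arXiv:1202.5725.
\bibitem{Mat} M. Matsumoto, Galois group $G_\Q$, singularity $E_7$, and moduli $\mathcal M_3$, in \emph{Geometric Galois Actions 2}, London Math. Soc. Lecture Note Ser. 243, 1997.
\bibitem{O} OpenAI, The Deligne--Drinfeld conjecture, preprint, September 2026, github.com/openai/math.
\bibitem{TL} V. Toledano Laredo, Quasi-Coxeter algebras, Dynkin diagram cohomology and quantum Weyl groups, arXiv:math/0506529.
\bibitem{Wi} T. Willwacher, The Deligne--Drinfeld conjecture after OpenAI, arXiv:2610.15592.
\end{thebibliography}

\end{document}
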